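# Conditional weak mixing of sum- and max-stable stationary random fields via null group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Roy and Stoev proved that a stationary symmetric $\alpha$-stable (S$\alpha$S) or $\alpha$-Fréchet random field on $\mathbb Z^d$ or $\mathbb R^d$ is ergodic, or equivalently weakly mixing, exactly when its generating action is null. We show that such a field remains weakly mixing after conditioning on any jointly stable family corrupted by an arbitrary independent noise, uniformly over all these observations. The index group is arbitrary, and the result is new already for $\mathbb Z$. We bound the conditional covariances by a power of an ergodic average of the spectral functions and determine the optimal exponent. The conditional weak mixing extends to ergodic infinitely divisible fields.

## 1. Introduction

Sum-stable and max-stable random fields are the limits of normalized sums and pointwise maxima of independent copies of a field. In the stationary case their laws are encoded by nonsingular actions of the index group. See Rosiński [17, 18] for S$\alpha$S fields, $0<\alpha<2$, and de Haan and Pickands [6] and Wang and Stoev [25] for $\alpha$-Fréchet fields, $\alpha>0$.

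Ergodicity can be read off from the action. Podgórski [14] showed that it coincides with weak mixing for S$\alpha$S processes, and Samorodnitsky [21] proved that it holds exactly when the flow is null. Kabluchko [10] obtained the max-stable analogue. Wang, Roy and Stoev [24, Theorems 4.1 and 5.3] established both characterizations on $\mathbb Z^d$ and $\mathbb R^d$. The S$\alpha$S result was extended to countable amenable groups by Avraham-Re'em [2] and by Mj, Roy and Sarkar [12]. Most recently, Avraham-Re'em and E. Roy [3] proved that, on any group, an ergodic infinitely divisible field that is separable in probability is weakly mixing. Their criterion is nullity of the action on the Lévy measure space, which for stable fields is a Maharam extension [20].

These results describe the field before anything has been observed. Prediction and conditional simulation involve conditional laws, and conditioning can destroy ergodic properties, even those of an i.i.d. sequence. See van Handel [23], Rebeschini and van Handel [16] and Example 6.2 below.

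Our aim is to show that this does not happen for a natural and large class of observations of a stable field $X$. Let $Y=Z+W$, or $Y=Z\vee W$ in the max-stable case, where $Z$ is any family jointly stable with $X$ and $W$ is an independent noise with *any* law. For $G=\mathbb Z^d$, for instance, we prove that the action is null if and only if
$$
\lim_{T\to\infty}\ \sup_Y\ \frac1{(2T)^d}\sum_{t\in(-T,T]^d}\mathbb E\,\big|\operatorname{Cov}(F,H\circ\theta_t\mid Y)\big|=0
$$
for all square-integrable functions $F,H$ of $X$, where $\theta_t$ is the shift. It follows that $X$ is weakly mixing relative to every stationary observation, in the sense of Furstenberg [8]. The equivalences of [24, 2, 12] are the case of a trivial observation. We also obtain a rate whose exponent is optimal. The endpoint exponent is attained for all Fréchet fields and for S$\alpha$S fields with $\alpha<1$. For $1\le\alpha<2$ we reach every smaller exponent and leave the endpoint open.

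Relative weak mixing over a Gaussian or a Poissonian factor reduces to the unconditional theory, because the relatively independent joining is again Gaussian or Poissonian (see E. Roy [19] for the latter). The conditional laws considered here need not be infinitely divisible, so another argument is required. Its main ingredient is that inserting a point into the Poisson representation changes $Y$ by a rule that depends only on $Y$ and the point. This yields an exact identity for the sensitivity of a conditional expectation to insertions.

The argument is related to the proofs of overlap concentration in Bayesian inference by Montanari [13], Barbier [4] and Barbier and Panchenko [5], which add side information and average over its strength. Here the observation is not modified. For white Gaussian noise, the sharp dimension dependence of the posterior covariance was recently found in [7].

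Section 2 contains the preliminaries and Section 3 the conditional covariance inequality. Section 4 treats S$\alpha$S and infinitely divisible fields, and Section 5 max-stable fields. The examples in Section 6 show the limits of the results. Three lemmas are proved in the Appendix.

## 2. Preliminaries on ergodic theory

### 2.1. Group actions

Throughout, $G$ is a group with identity $o$. No topology or amenability is assumed. A *weight* is a finitely supported probability measure $\rho$ on $G$. For a unitary representation $V$ of $G$, put $V(\rho)=\sum_t\rho(t)V_t$.

By the Alaoglu–Birkhoff theorem [1], the projection of a vector onto the invariant subspace lies in the closed convex hull of its orbit. Applying this to the $n$-tuple formed by the first $n$ terms of a dense sequence gives the following fact.

**(E)** *If $V$ acts on a separable Hilbert space and has no nonzero invariant vector, then $V(\rho_n)\to0$ strongly for some sequence of weights $\rho_n$.*

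Let $(S,\mu)$ be a standard $\sigma$-finite measure space. A *nonsingular action* is a family $\{\phi_t\}_{t\in G}$ of invertible bimeasurable nonsingular maps with $\phi_{st}=\phi_t\circ\phi_s$ a.e. for each $s,t$. It is *null* if there is no nonzero finite invariant measure absolutely continuous with respect to $\mu$.

Put $w_t=d(\mu\circ\phi_t)/d\mu$. Then $V_t\psi=w_t^{1/2}\psi\circ\phi_t$ defines a unitary representation on $L^2(\mu)$. For $g\in L^\alpha(\mu)$ set
$$
\kappa_g(s,t)=\big\langle V_s|g|^{\alpha/2},V_t|g|^{\alpha/2}\big\rangle,\qquad
\delta_g(\rho)=\big\|V(\rho)|g|^{\alpha/2}\big\|_2 .
$$
Thus $\delta_g(\rho)^2=\sum_{s,t}\rho(s)\rho(t)\kappa_g(s,t)$. We say that $f\in L^\alpha(\mu)$ has *full support* if there is no set of positive measure on which every $f\circ\phi_t$ vanishes a.e.

**Lemma 2.1.** *Let $f$ have full support. The action is null if and only if $\inf_\rho\delta_f(\rho)=0$. In that case there are weights $\rho_n$ such that $\delta_g(\rho_n)\to0$ for every $g\in L^\alpha(\mu)$.*

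### 2.2. Stationary stable fields

A field $X=\{X_t\}_{t\in G}$ is stationary if its law is invariant under the shifts $(\theta_tx)_\tau=x_{t\tau}$. An event is invariant if each shift preserves it modulo null sets. The field is *ergodic* if its invariant events are trivial, and *weakly mixing* if a pair of independent copies is ergodic. We write $\sigma_X$ for the $\sigma$-algebra that it generates.

An S$\alpha$S field has *spectral functions* $f_t\in L^\alpha(\mu)$ if
$$
\mathbb E e^{i\xi}=e^{-\|g\|_\alpha^\alpha}\quad\text{for }\ \xi=\textstyle\sum_j a_jX_{\tau_j},\ \ g=\sum_j a_jf_{\tau_j}.
$$
For an $\alpha$-Fréchet field, $f_t\ge0$ and the requirement is
$$
\mathbb P(\xi\le x)=e^{-\|g\|_\alpha^\alpha x^{-\alpha}}\quad\text{for }\ \xi=\textstyle\bigvee_j a_jX_{\tau_j},\ \ g=\bigvee_j a_jf_{\tau_j},\ \ a_j,x>0.
$$
In both cases we call $\xi$ a *combination* with spectral function $g$. The field is *generated by the action* $\{\phi_t\}$ if
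$$
f_t=c_t\,w_t^{1/\alpha}f\circ\phi_t, \tag{2.1}
$$
where $f$ has full support and $c_{st}=c_s\,(c_t\circ\phi_s)$ is a $\pm1$-valued cocycle, with $c_t\equiv1$ in the Fréchet case. Then $\xi_t:=\xi\circ\theta_t$ has spectral function $g_t=c_tw_t^{1/\alpha}g\circ\phi_t$, and $\kappa_g(s,t)=\int|g_sg_t|^{\alpha/2}d\mu$.

Every stationary field of either type that is separable in probability has the form (2.1), by the uniqueness of minimal representations [9, 17, 6, 25]. We use only (2.1), and not minimality.

### 2.3. Observations

**Definition 2.2.** Let $X$ be S$\alpha$S. An *observation* of $X$ is a family $Y_j=Z_j+W_j$, $j\in J$, where:

- $J$ is any set;
- $(X,Z)$ is jointly S$\alpha$S, with $Z_j=0$ allowed;
- $W$ is any family of real random variables independent of $(X,Z)$.

If $X$ is regarded as an infinitely divisible field, we require only that $(X,Z)$ be jointly infinitely divisible. If $X$ is $\alpha$-Fréchet, we require $(X,Z)$ to be jointly $\alpha$-Fréchet and put $Y_j=Z_j\vee W_j$. The observation is *stationary* if $G$ acts on $J$ and the law of $(X,Y)$ is invariant under the simultaneous shifts.

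This covers the restriction of $X$ to any subset of $G$, linear or max-linear filters of $X$, and $X$ corrupted by a noise with arbitrary dependence. We write
$$
\operatorname{Cov}(F,H\mid Y)=\mathbb E[F\overline H\mid Y]-\mathbb E[F\mid Y]\,\mathbb E[\overline H\mid Y].
$$

**Definition 2.3.** Let $Y$ be a stationary observation, and let $X'$ be a conditionally independent copy of $X$ given $Y$. The field $X$ is *ergodic relative to $Y$* if the invariant events of $(X,Y)$ belong to $\sigma_Y$ modulo null sets. It is *weakly mixing relative to $Y$* if the same holds for $(X,X',Y)$.

The field is *uniformly conditionally weakly mixing* if there are weights $\rho_n$ such that
$$
\lim_{n\to\infty}\sup_Y\sum_t\rho_n(t)\,\mathbb E\big|\operatorname{Cov}(F,H\circ\theta_t\mid Y)\big|=0
\quad\text{for all }F,H\in L^2(\sigma_X). \tag{2.2}
$$
The supremum is over all observations, stationary or not, on all extensions of the probability space.

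Since $\mathbb E|\operatorname{Cov}(F,H\mid Y)|\le\|F\|_2\|H\|_2$, it suffices to check (2.2) on a total subset of $L^2(\sigma_X)$.

**Lemma 2.4.** *A uniformly conditionally weakly mixing field is weakly mixing relative to every stationary observation.*

## 3. A conditional covariance inequality

No stationarity is involved in this section. Let $(\xi_0,\dots,\xi_n)$ be of one of two types.

- *Sum case.* The vector is infinitely divisible, with Gaussian covariance matrix $\Sigma$ and Lévy measure $\nu$. Put $F_j=e^{i\xi_j}$ and $u_j(x)=e^{ix_j}-1$.
- *Max case.* The vector is $\alpha$-Fréchet, with exponent measure $\nu$. Put $\Sigma=0$, $F_j=\mathbf 1\{\xi_j\le1\}$ and $u_j(x)=-\mathbf 1\{x_j>1\}$.

Write $\nu(u)=\int u\,d\nu$ and
$$
K_{jk}=|\Sigma_{jk}|+\nu(|u_ju_k|).
$$
This number depends only on the law of $(\xi_j,\xi_k)$. Observations of the vector are as in Definition 2.2.

**Theorem 3.1.** *Suppose that $K_{jj}\le M$ for $0\le j\le n$. Let $(\rho_1,\dots,\rho_n)$ be a probability vector and put $K=\sum_{j,k=1}^n\rho_j\rho_kK_{jk}$. For every $\gamma\in(0,1)$ and every observation $Y$,*
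$$
\sum_{j=1}^n\rho_j\,\mathbb E\big|\operatorname{Cov}(F_0,F_j\mid Y)\big|^2\le C\,K^{\gamma/2}, \tag{3.1}
$$
*where $C$ depends only on $M$ and $\gamma$. If also $\Sigma=0$ and $\nu(|u_j|)\le M$ for $1\le j\le n$, then (3.1) holds with $\gamma=1$.*

### 3.1. Insertions

Conditional expectations given $Y$ are $L^2$-limits of conditional expectations given finite subfamilies of $Y$. We may therefore assume that $J$ is finite. From now on, $\Sigma$ and $\nu$ refer to the whole vector $\zeta=(\xi_0,\dots,\xi_n,Z)\in\mathbb R^d$, which does not change $K$.

Let $\omega=(B,N,W)$ have independent components, where $B$ is a standard Gaussian vector in $\mathbb R^d$ and $N$ is a Poisson process with intensity $\nu$. Write $\Sigma=AA^{\mathsf T}$, and let $b_j$ be the row of $A$ corresponding to $\xi_j$. In the sum case we use the Lévy–Itô representation
$$
\zeta=a+AB+\lim_{m\to\infty}\Big(\int_{|x|>1/m}x\,N(dx)-\int_{1/m<|x|\le1}x\,\nu(dx)\Big).
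$$
In the max case we use $\zeta=\bigvee_{x\in N}x$.

An *insertion* is a pair $\pi=(h,\eta)$, where $h\in\mathbb R^d$ and $\eta$ is a finite configuration of points. Put $\omega+\pi=(B+h,N+\eta,W)$. For almost every $\omega$ and all $\pi$,
$$
Y(\omega+\pi)\ \text{is a Borel function of }Y(\omega)\text{ and }\pi, \tag{3.2}
$$
$$
F_j(\omega+\pi)=F_j(\omega)\,e^{ib_j\cdot h}\prod_{x\in\eta}(1+u_j(x)). \tag{3.3}
$$
Indeed, an insertion adds $Ah+\sum_{x\in\eta}x$ to $\zeta$ in the sum case, and replaces $\zeta$ by $\zeta\vee\bigvee_{x\in\eta}x$ in the max case.

Let $\mathcal H=\mathbb C^d\oplus L^2(\nu)$, with the bilinear pairing $(h,u)\cdot(h',u')=h\cdot h'+\nu(uu')$. For $\mathbf u=(h,u)\in\mathcal H$ with $u\in L^1(\nu)$, define
$$
\mathcal E(\mathbf u)=\exp\big(h\cdot B-\tfrac12h\cdot h-\nu(u)\big)\prod_{x\in N}(1+u(x)).
$$
The Gaussian and Poisson generating functionals give
$$
\mathbb E\,\mathcal E(\mathbf u)=1,\qquad \mathbb E\,\mathcal E(\mathbf u)\mathcal E(\mathbf u')=e^{\mathbf u\cdot\mathbf u'}. \tag{3.4}
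$$
Hence $\mathcal E$ extends to a continuous map $\mathcal H\to L^2(\mathbb P)$ satisfying (3.4), with $\|\mathcal E(\mathbf u)\|_2^2=e^{\|\mathbf u\|^2}$. It is holomorphic along polynomial curves, since it is locally bounded and its scalar products with the vectors $\mathcal E(\mathbf u')$ are holomorphic.

Put $\mathbf u_j=(ib_j,u_j)$. Then
$$
\|\mathbf u_j\|^2=K_{jj},\qquad F_j=(\mathbb EF_j)\,\mathcal E(\mathbf u_j).
$$
The second identity is immediate in the max case. In the sum case it follows by passing to the limit in the Lévy–Itô representation.

Let $h$ be real and $0\le v\in L^1\cap L^\infty(\nu)$. A *random insertion of type* $\mathbf v=(h,v)$ is $\pi=(h,\eta)$, where $\eta$ is a Poisson process with intensity $v\,d\nu$, independent of $\omega$. Types add under sums of independent insertions. If $|u|=v$, then for bounded measurable $\Phi$,
$$
\mathbb E\big[\Phi(\omega)\,\mathcal E(h,u)\big]
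=e^{\nu(v-u)}\,\mathbb E\Big[\Phi(\omega+\pi)\prod_{x\in\eta}\frac{u(x)}{v(x)}\Big]. \tag{3.5}
$$
To see this, expand $\prod_{x\in N}(1+u(x))$ over the finite subconfigurations of $N$. Then apply the multivariate Mecke formula [11, Theorem 4.4] and the Gaussian shift formula. Taking $u=v$ shows that the law of $\omega+\pi$ has the strictly positive density $\mathcal E(\mathbf v)$ with respect to that of $\omega$.

### 3.2. Sensitivity of the conditional expectation

Choose a Borel function $m$ with $|m|\le1$ and $m(Y)=\mathbb E[F_0\mid Y]$. Put
$$
R=F_0-m(Y),\qquad c(\mathbf u)=\mathbb E[R\,\mathcal E(\mathbf u)\mid Y].
$$
Then $|R|\le2$ and $\mathbb E|R|^2\le1$. By (3.2), for every fixed insertion $\pi$ and every bounded Borel $\Theta$,
$$
\mathbb E\big[R(\omega)\,\Theta(Y(\omega+\pi))\big]=0. \tag{3.6}
$$
Define
$$
\Psi=|R|^2-2\,\mathbb E|R|^2\cdot\operatorname{Re}\mathcal E(\mathbf u_0),\qquad
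D(\mathbf v)=\mathbb E\big[\Psi\,(\mathcal E(\mathbf v)-1)\big].
$$
Note that $\|\Psi\|_2\le4+2e^{M/2}$, whatever the observation.

**Lemma 3.2.** *If $\pi$ is a random insertion of type $\mathbf v$, then*
$$
\mathbb E\,|R(\omega+\pi)-R(\omega)|^2=D(\mathbf v).
$$

*Proof.* Use a prime for evaluation at $\omega+\pi$. We have
$$
|R'-R|^2=|R'|^2-|R|^2-2\operatorname{Re}\big[\overline R(R'-R)\big].
$$
By (3.5), $\mathbb E|R'|^2-\mathbb E|R|^2=\mathbb E[|R|^2(\mathcal E(\mathbf v)-1)]$.

By (3.6), $R$ is orthogonal to both $m(Y)$ and $m(Y')$. Hence (3.3) and (3.4) give
$$
\mathbb E[\overline R(R'-R)]=\mathbb E[\overline R(F_0'-F_0)]
=\mathbb E[\overline RF_0]\,(e^{\mathbf u_0\cdot\mathbf v}-1)
=\mathbb E|R|^2\cdot\mathbb E\big[\mathcal E(\mathbf u_0)(\mathcal E(\mathbf v)-1)\big].
$$
Combining these identities proves the lemma. ∎

**Lemma 3.3.** *Let $h$ be real and $u\in L^1\cap L^\infty(\nu)$. Put $v=|u|$, $\mathbf v=(h,v)$ and $\mathbf v^*=(2h,2v+v^2)$. Then*
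$$
\|c(h,u)\|_2^2\le2\exp\big(\|\mathbf v\|^2+2\nu(v-\operatorname{Re}u)\big)\,\big(D(\mathbf v)+D(\mathbf v^*)\big).
$$
*The inequality also holds when $0\le u\in L^2\cap L^\infty(\nu)$.*

### 3.3. Proof of Theorem 3.1

Replacing $\xi_0$ by $-\xi_0$ in the sum case, we may bound $\mathbb E[RF_j\mid Y]$ in place of $\operatorname{Cov}(F_0,F_j\mid Y)$. Since $|\mathbb EF_j|\le1$, it suffices to bound $\sum_j\rho_j\|c(\mathbf u_j)\|_2^2$.

*Averaging.* Suppose that $\mathbf v_j=(y b_j,v_j)$, where $y\in[-\lambda,\lambda]$ and $0\le v_j\le\lambda|u_j|$. Then $|\mathbf v_j\cdot\mathbf v_k|\le\lambda^2K_{jk}$ and $|\mathbf v_j\cdot\mathbf v_k|\le\lambda^2M$. By the Cauchy–Schwarz inequality and (3.4),
$$
\sum_j\rho_jD(\mathbf v_j)\le\|\Psi\|_2\Big(\sum_{j,k}\rho_j\rho_k\big(e^{\mathbf v_j\cdot\mathbf v_k}-1\big)\Big)^{1/2}
\le C_{M,\lambda}\,K^{1/2}. \tag{3.7}
$$

*The endpoint.* Under the additional hypothesis, $b_j=0$ and $u_j$ is integrable. Lemma 3.3 applies to $\mathbf u_j$, with exponential factor at most $e^{5M}$. Since $|u_j|\le2$, (3.7) with $\lambda=4$ gives (3.1) for $\gamma=1$.

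*The general case.* Choose real measurable functions $p_j,q_j$ with $(p_j+iq_j)^2=u_j$, and put
$$
\mathbf u_j(z)=\big(zb_j,\ (p_j+zq_j)^2\big),\qquad z\in\mathbb C.
$$
Then $\mathbf u_j(i)=\mathbf u_j$ and $|p_j+zq_j|^2\le(1+|z|^2)|u_j|$. The map
$$
\Phi(z)=\big(c(\mathbf u_j(z))\big)_{1\le j\le n}\in L^2(\rho\otimes\mathbb P)
$$
is entire. For $r>1$ it satisfies
$$
\|\Phi(z)\|^2\le4e^{(1+r^2)^2M},\qquad |z|\le r.
$$
For real $z$, the first component of $\mathbf u_j(z)$ is real and the second is nonnegative. The last part of Lemma 3.3 and (3.7) therefore give
$$
\|\Phi(z)\|^2\le C_{M,r}K^{1/2},\qquad z\in[-r,r].
$$
The function $\log\|\Phi\|$ is subharmonic. In the upper half-disc of radius $r$, the diameter has harmonic measure $1-\frac4\pi\arctan(1/r)$ at the point $i$. Choose $r$ so that this equals $\gamma$. The two-constants theorem [15] yields $\|\Phi(i)\|^2\le CK^{\gamma/2}$, as required. ∎

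## 4. Ergodic properties of stationary S$\alpha$S fields

**Theorem 4.1.** *Let $X$ be an S$\alpha$S field on a group $G$, $0<\alpha<2$, generated by a nonsingular action as in (2.1). The following are equivalent:*

*(i) $X$ is ergodic.*

*(ii) $X$ is weakly mixing.*

*(iii) $X$ is weakly mixing relative to every stationary observation.*

*(iv) $X$ is uniformly conditionally weakly mixing.*

*(v) $\inf_\rho\delta_f(\rho)=0$.*

*(vi) The action is null.*

*Whether or not these hold, let $\xi,\xi'$ be combinations with spectral functions $g,g'$. For every weight $\rho$ and every $\gamma\in(0,1)$,*
$$
\sup_Y\sum_t\rho(t)\,\mathbb E\big|\operatorname{Cov}(e^{i\xi'},e^{i\xi_t}\mid Y)\big|^2\le C\,\delta_g(\rho)^\gamma, \tag{4.1}
$$
*where $C$ depends only on $\alpha$, $\gamma$ and an upper bound for $\|g\|_\alpha$ and $\|g'\|_\alpha$. If $\alpha<1$, one may take $\gamma=1$.*

The new assertions are (iii), (iv) and (4.1). Example 6.1 shows that (4.1) fails for every $\gamma>1$.

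*Proof.* Normalize the measure $m_\alpha(dr)=\mathrm{const}\cdot|r|^{-1-\alpha}dr$ so that $\int(1-\cos ra)\,m_\alpha(dr)=|a|^\alpha$. The Lévy measure of $(\xi_s,\xi_t)$ is the image of $m_\alpha\otimes\mu$ under $(r,x)\mapsto r\,(g_s(x),g_t(x))$.

Since $\int|e^{ira}-1|^2m_\alpha(dr)=2|a|^\alpha$, the Cauchy–Schwarz inequality in $r$ gives $K_{st}\le2\kappa_g(s,t)$. If $\alpha<1$, then $\nu(|u_t|)$ is a finite constant multiple of $\|g\|_\alpha^\alpha$. Theorem 3.1 now gives (4.1).

(i)⇒(v). Put $\sigma=\|g\|_\alpha^\alpha$. For real $a,b$, concavity of $x\mapsto x^{\alpha/2}$ gives
$$
\tfrac12\big(|a+b|^\alpha+|a-b|^\alpha\big)\le(a^2+b^2)^{\alpha/2}
\le|a|^\alpha+|b|^\alpha-(2-2^{\alpha/2})(|a|\wedge|b|)^\alpha.
$$
By convexity of the exponential,
$$
\begin{aligned}
\operatorname{Cov}(\cos\xi_s,\cos\xi_t)
&=\tfrac12\big(e^{-\|g_s+g_t\|_\alpha^\alpha}+e^{-\|g_s-g_t\|_\alpha^\alpha}\big)-e^{-2\sigma}\\
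&\ge e^{-2\sigma}(2-2^{\alpha/2})\int(|g_s|\wedge|g_t|)^\alpha d\mu .
\end{aligned}
$$
Writing $|g_sg_t|$ as the product of the minimum and the maximum, we also have
$$
\kappa_g(s,t)^2\le2\sigma\int(|g_s|\wedge|g_t|)^\alpha d\mu. \tag{4.2}
$$
Consequently,
$$
\kappa_g(s,t)^2\le C\operatorname{Cov}(\cos\xi_s,\cos\xi_t), \tag{4.3}
$$
and Jensen's inequality gives $\delta_g(\rho)^4\le C\operatorname{Var}\big(\sum_t\rho(t)\cos\xi_t\big)$. If $X$ is ergodic, the infimum of this variance over $\rho$ is zero by the Alaoglu–Birkhoff theorem. Take $\xi=X_o$.

(v)⇒(vi) is Lemma 2.1.

(vi)⇒(iv). Take the weights $\rho_n$ of Lemma 2.1. By (4.1) and the Cauchy–Schwarz inequality, (2.2) holds for $F=e^{i\xi'}$ and $H=e^{i\xi}$. These functions are total in $L^2(\sigma_X)$.

(iv)⇒(iii) is Lemma 2.4. A constant observation gives (iii)⇒(ii), and (ii)⇒(i) is immediate. ∎

**Remark 4.2.** For measurable fields on $\mathbb R^d$, the bound (4.1) holds for every probability measure $\rho$. Indeed, apply it to the empirical measure $\hat\rho$ of $k$ independent samples from $\rho$, for which $\mathbb E\,\delta_g(\hat\rho)^2\le\delta_g(\rho)^2+\|g\|_\alpha^\alpha/k$. Then take expectations and let $k\to\infty$. By the mean ergodic theorem, on both $\mathbb Z^d$ and $\mathbb R^d$ one may use in (2.2) the averages over $(-T,T]^d$ that appear in [24].

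Choose a countable set $G_0\subset G$ such that each $X_t$ is a limit in probability of variables $X_\tau$, $\tau\in G_0$. This is possible because $L^\alpha(\mu)$ is separable.

**Corollary 4.3.** *Let $X$ be as in Theorem 4.1.*

*(a) If the action is null and $Y$ is a stationary observation, then the conditional law of $\{X_\tau\}_{\tau\in G_0}$ given $Y$ is almost surely either a point mass or atomless.*

*(b) Suppose that $\operatorname{Cov}(F,H\circ\theta_{t_n})\to0$ for all $F,H\in L^2(\sigma_X)$. Then $\mathbb E|\operatorname{Cov}(F,H\circ\theta_{t_n}\mid Y)|\to0$ for all such $F,H$ and every observation $Y$.*

In particular, a stationary observation that determines an ergodic field up to countably many possibilities determines it completely.

*Proof.* (a) Let $A=\{X_\tau=X'_\tau\text{ for all }\tau\in G_0\}$. On $A$ we have $X_t=X'_t$ a.s. for each $t$. So $A$ is a.s. contained in each of its shifts, and is therefore invariant. By (iii), $\mathbb P(A\mid Y)\in\{0,1\}$. This probability is the sum of the squared masses of the atoms of the conditional law.

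(b) It suffices to take $F=e^{i\xi'}$ and $H=e^{i\xi}$. By (4.3), $\kappa_g(s,t_n)\to0$ for each $s$. Thus every subsequence of $(t_n)$ has a further subsequence $(\tau_k)$ with $\kappa_g(\tau_j,\tau_k)\le1/k$ for $j<k$. The uniform weights on its first $k$ terms have $\delta_g\to0$. By (4.1), the conditional covariances cannot stay bounded away from zero along any subsequence. ∎

The next result strengthens the main theorem of [3]. It includes Gaussian and skewed stable fields.

**Theorem 4.4.** *Let $X$ be a stationary infinitely divisible field on a group $G$, separable in probability. If $X$ is ergodic, then it is uniformly conditionally weakly mixing, and hence weakly mixing relative to every stationary observation.*

*Proof.* By [3], $X$ is weakly mixing. The difference $\widetilde X$ of two independent copies is therefore ergodic. By (E), there are weights $\rho_n$ along which the averages of every function in $L^2(\sigma_{\widetilde X})$ converge in $L^2$ to its mean.

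Fix a linear combination $\xi$ of $X$, and let $\widetilde\xi$ be the same combination of $\widetilde X$. In the notation of Section 3, put $\sigma=K_{oo}$ and
$$
a_{st}=\tfrac12\nu(|u_su_t|^2),\qquad b_{st}=2\Sigma_{st}+2\int\sin x_s\sin x_t\,\nu(dx).
$$
The Lévy–Khintchine formula gives $\mathbb Ee^{i(\widetilde\xi_s\pm\widetilde\xi_t)}=\exp(-2\sigma+a_{st}\mp b_{st})$ and $\mathbb Ee^{i\widetilde\xi_t}=e^{-\sigma}$. Hence
$$
\operatorname{Cov}(\cos\widetilde\xi_s,\cos\widetilde\xi_t)=e^{-2\sigma}(e^{a_{st}}\cosh b_{st}-1)\ge e^{-2\sigma}\big(a_{st}+\tfrac12b_{st}^2\big).
$$
So the $\rho_n\otimes\rho_n$-averages of $a_{st}$ and $|b_{st}|$ tend to zero.

For $\varepsilon>0$, stationarity and the Cauchy–Schwarz inequality give
$$
\nu(|u_su_t|)\le2\varepsilon^{-2}a_{st}+2\sigma^{1/2}\,\nu\big(|u_o|^2\mathbf 1\{|u_o|\le\varepsilon\}\big)^{1/2}.
$$
The last term tends to zero with $\varepsilon$. Since $|\sin x|\le|e^{ix}-1|$, we also have $K_{st}\le\frac12|b_{st}|+2\nu(|u_su_t|)$. Thus the averages of $K_{st}$ tend to zero. Theorem 3.1 gives (2.2) for exponentials of linear combinations, which are total, and Lemma 2.4 completes the proof. ∎

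## 5. Max-stable stationary random fields

In the max-stable case the endpoint exponent holds for every $\alpha$. The conditional covariances are controlled directly by the standard deviation of an ordinary ergodic average.

**Theorem 5.1.** *Let $X$ be an $\alpha$-Fréchet field on a group $G$, $\alpha>0$, generated by a nonsingular action as in (2.1). Then conditions (i)–(vi) of Theorem 4.1 are equivalent.*

*Moreover, let $\xi,\xi'$ be combinations with spectral functions $g,g'$, and put $F=\mathbf 1\{\xi'\le1\}$ and $H_t=\mathbf 1\{\xi_t\le1\}$. For every weight $\rho$,*
$$
\sup_Y\sum_t\rho(t)\,\mathbb E\big|\operatorname{Cov}(F,H_t\mid Y)\big|^2
\le C\Big(\operatorname{Var}\sum_t\rho(t)H_t\Big)^{1/2}\le C'\,\delta_g(\rho), \tag{5.1}
$$
*where $C,C'$ depend only on an upper bound for $\|g\|_\alpha^\alpha$ and $\|g'\|_\alpha^\alpha$.*

*Proof.* Put $\sigma=\|g\|_\alpha^\alpha$. Here $\nu(|u_t|)=\sigma$ and
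$$
K_{st}=\|g_s\wedge g_t\|_\alpha^\alpha\le\kappa_g(s,t)\le\sigma,\qquad
\operatorname{Cov}(H_s,H_t)=e^{-2\sigma}(e^{K_{st}}-1).
$$
The covariance lies between $e^{-2\sigma}K_{st}$ and $K_{st}$. Theorem 3.1 with $\gamma=1$ therefore gives (5.1).

By (4.2), $\kappa_g(s,t)^2\le C\operatorname{Cov}(H_s,H_t)$, which gives (i)⇒(v) as before. The indicators $\mathbf 1\{\xi\le1\}$ are total in $L^2(\sigma_X)$, so Lemma 2.1 and (5.1) give (vi)⇒(iv). The other implications are unchanged. ∎

Corollary 4.3 holds for these fields with the same proof, using indicators in place of exponentials.

## 6. Examples

The first example shows that the exponent is optimal. It is a version of Shannon's random coding argument at capacity. A mixture of atoms and a diffuse component also appears in the Gaussian setting of [7].

**Example 6.1.** Let $X$ be an i.i.d. S$\alpha$S or $\alpha$-Fréchet sequence with $\|f\|_\alpha=1$. Let $\oplus$ denote $+$ or $\vee$, and let $\chi(x)$ be $e^{ix}$ or $\mathbf 1\{x\le1\}$, respectively. The uniform weight on $\{1,\dots,n\}$ has $\delta_f=n^{-1/2}$. We construct, for all large $n$, an observation such that
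$$
\frac1{n^2}\sum_{s,t=1}^n\mathbb E\big|\operatorname{Cov}(\chi(X_s),\chi(X_t)\mid Y)\big|^2\ge c\,n^{-1/2}, \tag{6.1}
$$
with $c>0$ independent of $n$. Choosing the best $s$ shows that $\delta_g(\rho)$ cannot be raised to a power larger than one in (4.1) or (5.1).

Let $X^*$ be an independent copy of $X$. For $a\in\{0,1\}$, let $p_a$ be the density of $X_1\oplus aX_1^*$, and put
$$
m_a(y)=\mathbb E[\chi(X_1)\mid X_1\oplus aX_1^*=y],\qquad p=\frac{p_0+p_1}2,\qquad m=\frac{p_0m_0+p_1m_1}{2p}.
$$
The two densities are positive on the same set. We have $m_0=\chi$, whereas
$$
\int mp=e^{-1}\ne\tfrac12(e^{-1}+e^{-2})=\int\chi p.
$$
Thus $m_0\ne m$ on a set of positive $p_0$-measure. For a word $\mathbf a\in\{0,1\}^n$, set
$$
\Lambda(\mathbf a,y)=\prod_{t=1}^n\frac{p_{a_t}(y_t)}{p(y_t)},\qquad
\Delta(\mathbf a,y)=\big(m_{a_t}(y_t)-m(y_t)\big)_{t\le n}.
$$

Suppose first that $\mathbf a$ is uniform and $y_t=X_t\oplus a_tX_t^*$. Then $\log\Lambda$ is a sum of $n$ i.i.d. variables $\ell_t$. They have positive mean because $p_0\ne p_1$, and finite variance because $\ell_t\le\log2$ and $\mathbb Ee^{-\ell_t}=1$. Also, $|\Delta|^2$ is a sum of $n$ bounded i.i.d. variables with some mean $2\beta>0$.

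By Chebyshev's inequality, $\log\Lambda$ lies with probability at least $1/2$ in a positive interval of length $O(\sqrt n)$, and $\mathbb P(|\Delta|^2<\beta n)=O(1/n)$. By the pigeonhole principle, for some $L=2^k$ with $k\ge0$,
$$
\mathbb P\big(L\le\Lambda\le2L,\ |\Delta|^2\ge\beta n\big)\ge c_1n^{-1/2}. \tag{6.2}
$$

Now take independent uniform words $\mathbf a^0,\dots,\mathbf a^L$. Take an independent index $I$ equal to $0$ with probability $1/2$, and to each of $1,\dots,L$ with probability $1/(2L)$. Let $Y$ consist of $y_t=X_t\oplus a^I_tX_t^*$, $t\le n$, together with the words $\mathbf a^1,\dots,\mathbf a^L$. This is an observation, with $Z_j=0$ in the coordinates that carry the words.

Given $Y$, the probabilities of $I=0$ and $I=j\ge1$ are proportional to $1$ and $\Lambda(\mathbf a^j,y)/L$. The corresponding conditional means of $(\chi(X_t))_{t\le n}$ differ by $\Delta(\mathbf a^j,y)$.

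Given $I=j\ge1$, $\mathbf a^j$ and $y$, the sum $\sum_{l\ge1,\,l\ne j}\Lambda(\mathbf a^l,y)/L$ has mean at most one. It is therefore at most $2$ with probability at least $1/2$. By (6.2), with probability at least $c_1n^{-1/2}/4$ there is an index $j\ge1$ such that $0$ and $j$ both have conditional probability at least $1/5$, and $|\Delta(\mathbf a^j,y)|^2\ge\beta n$.

On this event the law of total covariance shows that the conditional covariance matrix dominates $\frac1{25}\Delta\Delta^*$. Its Hilbert–Schmidt norm is thus at least $\beta n/25$, which proves (6.1).

The next example shows that *joint* stability is needed in Definition 2.2. It is a variant of Blackwell's example, discussed in [16].

**Example 6.2.** Let $X$ be i.i.d. S$\alpha$S on $\mathbb Z$, and put $Y_t=X_t\operatorname{sgn}X_{t+1}$. Then $Y$ is also i.i.d. S$\alpha$S, and $(X,Y)$ is stationary. Given $Y$, the field $X$ is determined up to a global sign, and both signs are equally likely. The invariant event $\{X'=X\}$ has conditional probability $1/2$. So $X$ is not weakly mixing relative to $Y$.

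If a stationary observation $Y$ is ergodic, then relative ergodicity of $X$ implies its ergodicity. By our theorems, relative ergodicity and relative weak mixing are then equivalent. This equivalence does not extend to all jointly stable pairs.

**Example 6.3.** Let $a_j=\Gamma_j^{-1/\alpha}$, where $\Gamma_j$ are the arrival times of a unit Poisson process. Let $\lambda_j$ and $\vartheta_j$ be independent and uniform on $(0,1)$ and $[0,2\pi)$. For $t\in\mathbb Z$, put
$$
X_t=\sum_ja_j\cos(\vartheta_j+t\lambda_j),\qquad Y_t=\sum_ja_j\cos3(\vartheta_j+t\lambda_j).
$$
These LePage series [22] define a stationary, jointly S$\alpha$S pair.

Let $\mathcal A=\sigma(a_j,\lambda_j:j\ge1)$. Given $\mathcal A$, the series converge in $L^2$, and the shift acts on the phases as an ergodic rotation of the infinite torus. Hence the invariant events of $(X,Y)$ belong to $\mathcal A$, and
$$
\frac1n\sum_{s=1}^nY_sY_{s+t}\to\frac12\sum_ja_j^2\cos3t\lambda_j\quad\text{a.s.}
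$$
These limits determine the measure $\sum_ja_j^2\delta_{3\lambda_j}$ on $(0,\pi)$. Thus $\mathcal A\subset\sigma_Y$, and $X$ is ergodic relative to $Y$.

Build $X'$ from a conditionally independent copy $(\vartheta_j')$ of the phases given $Y$. Truncating the series shows that $n^{-1}\sum_{t=1}^nX_tX'_t$ converges in probability to the invariant variable
$$
Q=\tfrac12\sum_ja_j^2\cos(\vartheta_j-\vartheta'_j).
$$
Adding $2\pi/3$ to $\vartheta_1$ preserves both $Y$ and the joint law. If $Q$ were $\sigma_Y$-measurable, the three numbers $\cos(\vartheta_1-\vartheta_1'+2\pi k/3)$, $k=0,1,2$, would be equal, which is impossible. Hence $X$ is not weakly mixing relative to $Y$.

## Appendix: Proofs of auxiliary results

### A.1. Proof of Lemma 2.1

If $\psi\in L^2(\mu)$ is $V$-invariant, then $|\psi|^2d\mu$ is a finite invariant measure. A null action therefore has no nonzero invariant vector, and (E) supplies the weights $\rho_n$.

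Conversely, let $\psi^2d\mu$ be a nonzero finite invariant measure, with $\psi\ge0$. Then $V_t\psi=\psi$, so $\langle V_t|f|^{\alpha/2},\psi\rangle$ does not depend on $t$. By full support it is positive. Hence
$$
\delta_f(\rho)\ge\langle|f|^{\alpha/2},\psi\rangle/\|\psi\|_2>0\quad\text{for every }\rho.\qquad ∎
$$

### A.2. Proof of Lemma 2.4

Products $F(X)F'(X')\Theta(Y)$ of bounded functions are total in the $L^2$ space of $(X,X',Y)$. Put
$$
U=\big(F(X)-\mathbb E[F(X)\mid Y]\big)F'(X')\Theta(Y).
$$
If $U_1=H(X)H'(X')\Theta_1(Y)$ is another product of bounded functions, conditional independence gives
$$
|\langle U,U_1\circ\theta_t\rangle|\le C\,\mathbb E\big|\operatorname{Cov}(F,H\circ\theta_t\mid Y)\big|.
$$
By (2.2) and density, $\sum_t\rho_n(t)|\langle U,U_1\circ\theta_t\rangle|\to0$ for every $U_1\in L^2$. So every invariant $U_1$ is orthogonal to $U$. The same holds with $X$ and $X'$ interchanged.

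The difference $FF'\Theta-\mathbb E[FF'\Theta\mid Y]$ is a sum of two vectors of these forms. Therefore $U_1-\mathbb E[U_1\mid Y]$ is orthogonal to every product $FF'\Theta$, and vanishes. ∎

### A.3. Proof of Lemma 3.3

Let $\pi=(h,\eta)$ have type $\mathbf v$, and let $\Theta$ be bounded and Borel. By (3.5), and by (3.6) applied conditionally on $\pi$,
$$
\mathbb E[R\,\Theta(Y)\mathcal E(h,u)]
=e^{\nu(v-u)}\,\mathbb E\Big[\big(R(\omega+\pi)-R(\omega)\big)\,\Theta(Y(\omega+\pi))\prod_{x\in\eta}\frac{u(x)}{v(x)}\Big].
$$
The product has modulus one.

Write $L=\mathcal E(\mathbf v)$, which is the density of the law of $\omega+\pi$. Then
$$
\mathbb E\big[|\Theta(Y(\omega+\pi))|^2/L(\omega+\pi)\big]=\mathbb E|\Theta(Y)|^2.
$$
Apply the Cauchy–Schwarz inequality with weight $L(\omega+\pi)$ and take the supremum over $\Theta$ with $\|\Theta(Y)\|_2\le1$. This gives
$$
\|c(h,u)\|_2^2\le e^{2\nu(v-\operatorname{Re}u)}\,\mathbb E\big[|R(\omega+\pi)-R(\omega)|^2L(\omega+\pi)\big]. \tag{A.1}
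$$

Now
$$
L(\omega+\pi)=L(\omega)\,e^{|h|^2}\prod_{x\in\eta}(1+v(x)).
$$
The factor $L(\omega)$ replaces $\omega$ by $\omega+\pi_1$, where $\pi_1$ has type $\mathbf v$. The product changes the intensity of $\eta$ to $(v+v^2)\,d\nu$ and contributes a factor $e^{\nu(v^2)}$. Thus the expectation in (A.1) equals
$$
e^{\|\mathbf v\|^2}\,\mathbb E\,|R(\omega+\pi_1+\pi_2)-R(\omega+\pi_1)|^2,
$$
where $\pi_2$ is independent of $\pi_1$ and has type $(h,v+v^2)$. The sum $\pi_1+\pi_2$ has type $\mathbf v^*$. By Lemma 3.2, the last expectation is at most $2D(\mathbf v^*)+2D(\mathbf v)$. This proves the first assertion.

If $0\le u\in L^2\cap L^\infty(\nu)$, apply it to the integrable function $u\mathbf 1\{u>1/k\}$. The term $\nu(v-\operatorname{Re}u)$ vanishes, and everything else converges as $k\to\infty$ by the continuity of $\mathcal E$. ∎
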